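\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\xo}{x^{\circ}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Dougall's seed and the three $1/\pi^4$-formulas]{Dougall's seed and the three Ramanujan $1/\pi^4$-formulas, real and $p$-adic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three rational Ramanujan-type formulas for $1/\pi^4$ are on record, and K.~C.~Au proved the two convergent ones. We prove the third, together with an exact $p$-adic form of all three. The latter gives the supercongruences modulo $p^{10}$ conjectured by H.~Cohen and J.~Guillera, and extends them to the modulus $p^{10r}$.
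\end{abstract}

\maketitle

\section{Introduction}
Ramanujan's series for $1/\pi$ have a few relatives for higher powers of $1/\pi$. The highest power in the survey of Cohen and Guillera \cite{CG} is the fourth. It occurs for three series $\sum_{n\ge0}A_i(n)P_i(n)$, numbered 13, 12 and 21 there:
\begin{align*}
A_1(n)&=\Bigl(\frac1{2^{12}}\Bigr)^n\frac{(\frac12)_n^7(\frac14)_n(\frac34)_n}{(1)_n^9},& P_1(n)&=43680n^4+20632n^3+4340n^2+466n+21,\\
A_2(n)&=\Bigl(\frac{-3^3}{2^8}\Bigr)^n\frac{(\frac12)_n^5(\frac13)_n(\frac23)_n(\frac14)_n(\frac34)_n}{(1)_n^9},& P_2(n)&=4528n^4+3180n^3+972n^2+147n+9,\\
A_3(n)&=\Bigl(\frac{-5^5}{2^{10}}\Bigr)^n\frac{(\frac12)_n^5(\frac15)_n(\frac25)_n(\frac35)_n(\frac45)_n}{(1)_n^9},& P_3(n)&=5532n^4+5600n^3+2275n^2+425n+30.
\end{align*}
The first two were found by J.~Cullen and Y.~Zhao. Au \cite{Au} proved that their sums are $2048/\pi^4$ and $768/\pi^4$, using the Wilf-Zeilberger seed \textsf{Dougall7F6}. He also proved Zhao's formula for $\zeta(5)$, which is the third series turned upside down. Shalev \cite{Sh1,Sh2} has since given extensions of these identities. The third series itself diverges, and its conjectured value refers to analytic continuation. Our first result confirms this value.

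\begin{theorem}\label{thm_real}
The function $\sum_{n\ge0}A_3(n)P_3(n)t^n$, continued analytically along $0\le t\le1$, takes the value $1280/\pi^4$ at $t=1$.
\end{theorem}

Our main result concerns the partial sums
$$S_i(N)=\sum_{n=0}^{N-1}A_i(n)P_i(n).$$
Zudilin \cite{Zu} observed that Ramanujan-type formulas come with supercongruences. Here his pattern predicts $S_i(p)\equiv P_i(0)p^4\pmod{p^9}$. Cohen and Guillera \cite{CG} state conjectural refinements modulo $p^{10}$, and Guillera \cite{G2} argues heuristically for versions truncated at multiples of $p$. Au \cite{Auq} points to such $p$-adic versions as a largely open application of WZ-seeds. We are not aware of an earlier proof of Theorem \ref{thm_real}, or of any of these congruences for $1/\pi^4$, even modulo $p^9$.

Write $\zeta_p(5)=L_p(5,\omega^{-4})$ for the Kubota-Leopoldt value, and put $(C_1,C_2,C_3)=(2^{19},2^{13},2^{10})$.

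\begin{theorem}\label{thm_padic}
Let $p$ be an odd prime and $i\in\{1,2,3\}$. There is a power series $\varphi_i\in\Q_p[[T]]$, with radius of convergence greater than $1$ and $\varphi_i(0)=372\,\zeta_p(5)$, such that for all $N\ge1$
\begin{equation}\label{exact}
S_i(pN)=p^4S_i(N)+C_i\,(pN)^9A_i(N)\,\varphi_i(N).
\end{equation}
If $p\ge7$, then $\varphi_i\in\Z_p+pT\,\Z_p[[T]]$, and consequently
\begin{equation}\label{cong}
S_i(pN)\equiv p^4S_i(N)+372\,C_i\,\zeta_p(5)\,(pN)^9A_i(N)\pmod{(pN)^{10}A_i(N)\,\Z_p}.
\end{equation}
\end{theorem}

The numbers $A_i(N)$ are $p$-integral. Indeed, up to signs and powers of $2$ they are
$$\binom{4N}{2N}\binom{2N}{N}^8,\qquad\binom{4N}{2N}\binom{3N}{N}\binom{2N}{N}^7,\qquad\frac{(5N)!}{N!^5}\binom{2N}{N}^5.$$
For $p\ge7$, Kummer's congruence gives $\zeta_p(5)\equiv\zeta(6-p)\pmod p$. So the case $N=1$ reads
\begin{align*}
S_1(p)&\equiv21p^4+\tfrac{279}{4}\,\zeta(6-p)\,p^9\pmod{p^{10}},\\
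S_2(p)&\equiv9p^4-\tfrac{837}{2}\,\zeta(6-p)\,p^9\pmod{p^{10}},\\
S_3(p)&\equiv30p^4-1395\,\zeta(6-p)\,p^9\pmod{p^{10}}.
\end{align*}
The first two are the congruences attached in \cite{CG} to the series of Cullen and Zhao. The case $N=p^{r-1}$ gives the Dwork-type congruence (in the sense of \cite{GZ})
$$S_i(p^r)\equiv p^4S_i(p^{r-1})\pmod{p^{9r}},$$
and determines the difference of the two sides modulo $p^{10r}$.

The method is not tied to these three series. Theorem \ref{thm_padic} is a specialization of one $p$-adic identity for the whole seed, in six variables and in every lattice direction (Theorem \ref{thm_frob}). We show that, up to scalars and exact forms, the seed is the only WZ-form with its gamma factors, even when $p$-adic analytic coefficients are allowed. Multiplying all steps by $p$ produces another such form, and comparing the two gives the identity.

Several ideas are borrowed. Closed and exact WZ-forms are due to Zeilberger \cite{Ze}. The Weyl group of $E_6$ is known to govern balanced very-well-poised series \cite{VR}. The use of WZ-pairs under a Barnes integral is Guillera's \cite{G1}. Dougall's sum was combined with expansions of the $p$-adic gamma function by Long and Ramakrishna \cite{LR}. That Frobenius should depend analytically on hypergeometric parameters is Dwork's Boyarsky principle \cite{Dw}.

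Section 2 puts the seed in a symmetric form, locates the three series in it and proves Theorem \ref{thm_real}. Section 3 develops $p$-adic WZ-forms. Section 4 deduces Theorem \ref{thm_padic} and a family of supercongruences with six integer parameters.

\section{A closed form and three motivating examples}

\subsection{The seed on the 27 lines}
Let $\Lambda$ consist of the $27$ symbols $a_i$, $b_i$ and $c_{ij}=c_{ji}$, where $1\le i,j\le6$ and $i\ne j$. A \emph{triple} is a set $\{a_i,b_j,c_{ij}\}$, or a set $\{c_{ij},c_{kl},c_{mn}\}$ with six distinct indices. Let $X$ be the affine space of vectors $x=(x_\lambda)_{\lambda\in\Lambda}$ whose sum over every triple is $2$. Let $Q$ be the lattice of integer vectors whose sum over every triple is $0$.

As base point we take the $\xo\in X$ with entry $0$ at $a_1$, entries $1$ at $b_j$ and $c_{1j}$ for $j\ge2$, and entries $\frac12$ at the other sixteen symbols. The general point of $X$ is $\xo+w$, where for $i,j\ge2$
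\begin{equation}\label{coord}
\begin{gathered}
w_{a_1}=u_1,\qquad w_{b_j}=u_j,\qquad w_{c_{1j}}=-u_1-u_j,\\
w_{b_1}=u_1-\kappa,\qquad w_{a_j}=u_j+\kappa,\qquad w_{c_{ij}}=-u_i-u_j-\kappa,\qquad\kappa=-\tfrac12(u_1+\dots+u_6).
\end{gathered}
\end{equation}
We use $u_1,\dots,u_6$ as coordinates. Note that $\sum_\lambda w_\lambda=0$, and that $w\in Q$ exactly when the $u_i$ are integers with even sum.

The following facts about the lines on a cubic surface are classical \cite[Chapters 8 and 9]{Do}. With the product $\langle v,x\rangle=\frac16\sum v_\lambda x_\lambda$, the lattice $Q$ is the root lattice $E_6$. Up to sign its roots are the following, all other entries being $0$:
$$\begin{array}{c|c|c}
\text{root}&\text{entries }+1&\text{entries }-1\\ \hline
\theta&a_1,\dots,a_6&b_1,\dots,b_6\\
\alpha_{ij}&a_i,\ b_i,\ c_{jl}\ (l\ne i,j)&a_j,\ b_j,\ c_{il}\ (l\ne i,j)\\
\alpha_{ijk}&a_i,a_j,a_k,c_{mn},c_{ln},c_{lm}&c_{jk},c_{ik},c_{ij},b_l,b_m,b_n
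\end{array}$$
For $x\in X$ we have $\langle\alpha,x\rangle=x_\lambda-x_{\lambda'}$ whenever $\lambda,\lambda'$ occupy the same place in the two lists of $\alpha$. The Weyl group acts by permutations of $\Lambda$ that preserve the triples. It is transitive on $\Lambda$, and on ordered pairs of roots with a given product. For each $\lambda$, the sublattice $v_\lambda=0$ of $Q$ is generated by roots.

With $(t)_n=\Gamma(t+n)/\Gamma(t)$ for $n\in\Z$, we put
$$(x)_v=\prod_{\lambda\in\Lambda}(x_\lambda)_{v_\lambda}\qquad(v\in Q).$$
When a root $\alpha$ is understood, $\prod_+$ and $\prod_-$ denote products over the six $\lambda$ with $\alpha_\lambda=1$ and $\alpha_\lambda=-1$ respectively.

\begin{proposition}\label{prop_closed}
There is a unique family $(E_v)_{v\in Q}$ of rational functions on $X$ such that
\begin{equation}\label{cocycle}
E_{v+w}(x)=E_v(x)+(x)_v\,E_w(x+v)
\end{equation}
for all $v,w\in Q$, and
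$$E_\alpha(x)=\frac{\langle\alpha,x\rangle+1}{\prod_-(x_\lambda-1)}$$
for all roots $\alpha$. It satisfies $E_{\sigma v}(\sigma x)=E_v(x)$ for $\sigma$ in the Weyl group.
\end{proposition}

\begin{proof}
Fix a generic coset of $Q$ in $X$, and join two of its points when they differ by a root. Give the edge from $x$ to $x'=x+\alpha$ the weight
\begin{equation}\label{weight}
E_\alpha(x)\prod_\lambda\Gamma(x_\lambda)=(\langle\alpha,x\rangle+1)\prod_\lambda\Gamma\bigl(x_\lambda+\min(\alpha_\lambda,0)\bigr).
\end{equation}
Reversing an edge changes the sign of its weight. It suffices to show that the weights add up to $0$ along every closed path. Then $E_v(x)\prod\Gamma(x_\lambda)$ is the weight of any path from $x$ to $x+v$, and all the assertions follow.

Consider first a triangle. By symmetry we may assume that its vertices satisfy $x^{(i)}-x^{(j)}=\alpha_{ij}$ for distinct $i,j\le3$. The coordinates which are smaller at $x^{(i)}$ than at both other vertices are $c_{i4},c_{i5},c_{i6}$. By the relations for triples, the value of $c_{il}$ at $x^{(i)}$ can be written as $s_l-t_i$, with $s_4+s_5+s_6=t_1+t_2+t_3$. Put $q(t)=\prod_l(s_l-t)$. Up to a common factor, the edge from $x^{(j)}$ to $x^{(k)}$ has weight $(t_k-t_j)q(t_i)$, where $\{i,j,k\}=\{1,2,3\}$. The cyclic sum of these vanishes, because $q(t)+\prod_i(t-t_i)$ has degree at most $1$.

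A parallelogram spanned by two roots with product $\pm1$ consists of two triangles. If the roots are orthogonal, we may take them to be $\alpha_{12},\alpha_{34}$. Then $x+\alpha_{14}$ is adjacent to all four vertices of the square based at $x$, which therefore consists of four triangles. Finally, triangles allow us to replace each step of a closed path by steps along simple roots and their negatives. Parallelograms allow us to reorder these steps until they cancel.
\end{proof}

\begin{remark}
Put $(y_1,\dots,y_6)=(a,b,c,d,e,1+2a-b-c-d-e)$ and
$$x_{a_i}=k+y_i,\qquad x_{b_i}=1+y_i-a-k,\qquad x_{c_{ij}}=1+a-y_i-y_j.$$
By the reflection formula, the weight \eqref{weight} for $\alpha=\theta$ is the seed $\textsf{Dougall7F6}(a,b,c,d,e,k)$ of \cite{Au}, up to a periodic factor. So the $E_v$ are the certificates of its WZ-mates.
\end{remark}

\subsection{Three lines through the base point}
Put
$$v_2=\alpha_{12}+\alpha_{123}+\alpha_{13},\qquad v_1=v_2+\theta,\qquad v_3=v_2-\tfrac12\theta,\qquad x_i(s)=\xo+sv_i.$$
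These are the directions that Au uses for the two $1/\pi^4$-series and, reversed, for $\zeta(5)$. The coordinates of the three points are as follows, where $j,l\ge2$:
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
&a_1&b_1&a_j&b_j&c_{1j}&c_{jl}\\ \hline
x_1(s)&4s&\frac12+s&\frac12+s&1-2s&1-2s&\frac12+s\\
x_2(s)&3s&\frac12+2s&\frac12&1-s&1-2s&\frac12+s\\
x_3(s)&\frac52s&\frac12+\frac52s&\frac12-\frac12s&1-\frac12s&1-2s&\frac12+s
\end{array}$$
Apply \eqref{cocycle} to the three roots that make up $v_2$, and write $\lambda$ for $x_\lambda$. The result is
\begin{equation}\label{threestep}
E_{v_2}=\frac1{d_1}\left[a_1-a_2+1+\frac{a_1b_1c_{24}c_{25}c_{26}}{d_2}\left(a_1-c_{23}+1+\frac{e\,c_{45}c_{46}c_{56}}{d_3}\right)\right],
\end{equation}
where
\begin{align*}
e&=(a_1+1)(a_2-1)(a_1-a_3+2),&d_1&=(a_2-1)(b_2-1)\prod_{j=3}^6(c_{1j}-1),\\
d_2&=(c_{12}-1)(c_{13}-2)\prod_{j=4}^6(b_j-1),&d_3&=(b_3-1)\prod_{j=2,4,5,6}(c_{1j}-2).
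\end{align*}
In what follows, $A_i(s+n)/A_i(s)$ is regarded as a rational function of $s$.

\begin{example}
Substituting $x=x_2(s)$ in \eqref{threestep} and in the definition of $(x)_{v_2}$ gives Zhao's term:
$$E_{v_2}(x)=-\frac{P_2(s)}{2^{13}s^9},\qquad(x)_{v_2}=\frac{(s+1)^9A_2(s+1)}{s^9A_2(s)}.$$
\end{example}

\begin{example}
At $x=x_1(s)$ we find
$$E_{v_2}(x)=-\frac{5472s^4+2600s^3+556s^2+62s+3}{2^{16}s^9},\qquad(x)_{v_2}E_\theta(x+v_2)=\frac{3(4s+1)(2s+1)^3}{2^{19}s^9}.$$
Adding these gives Cullen's term:
$$E_{v_1}(x)=-\frac{P_1(s)}{2^{19}s^9},\qquad(x)_{v_1}=\frac{(s+1)^9A_1(s+1)}{s^9A_1(s)}.$$
\end{example}

\begin{example}\label{ex_third}
At $x=x_3(s)$ we find
$$E_{v_2}(x)=-\frac{P_3(s)}{2^{10}s^9},\qquad(x)_{v_2}=\frac{(s+1)^9A_3(s+1)}{s^9A_3(s)}.$$
Here $v_3\notin Q$. However, let $\sigma$ be the reflection in $\theta$, which exchanges each $a_i$ with $b_i$. Then $x_3(s)+v_2=\sigma x_3(s+1)$ and $2v_3=v_2+\sigma v_2$. By the symmetry in Proposition \ref{prop_closed}, a step $2v_3$ accounts for two consecutive terms of the third series.
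\end{example}

By \eqref{cocycle}, in all three cases and for every $N\ge1$ with $Nv_i\in Q$,
\begin{equation}\label{line}
E_{Nv_i}(x_i(s))=\frac{-1}{C_is^9}\sum_{n=0}^{N-1}\frac{A_i(s+n)}{A_i(s)}P_i(s+n),\qquad(x_i(s))_{Nv_i}=\frac{(s+N)^9A_i(s+N)}{s^9A_i(s)}.
\end{equation}

\subsection{Proof of Theorem \ref{thm_real}}
Write
$$I[G]=\frac{-1}{2\pi i}\int_{-1/10-i\infty}^{-1/10+i\infty}G(s)\,\frac{\pi\,ds}{\sin\pi s}.$$
Suppose that $G$ is holomorphic on $\Re s\ge-\frac1{10}$, and that $z^{-s}G(s)$ has polynomial growth there for some $z>0$. Then $I[t^sG]$ is analytic for $t>0$. For small $t$ it equals $\sum_{n\ge0}G(n)(-t)^n$, by the residue theorem. So the value we want is $I[G_0]$, where
$$G_0(s)=\frac{(1)_{5s}(\frac12)_s^{10}}{(1)_s^5\,(1)_{2s}^5}\,P_3(s).$$
As Au does for the convergent series, we reduce it to a formula for $1/\pi^2$. The one we need was proved by Guillera \cite{G1}:
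\begin{equation}\label{guillera}
I[G_\infty]=\frac4{\pi^2},\qquad G_\infty(s)=4^s\,\frac{(\frac12)_s^5}{(1)_s^5}\,(10s^2+6s+1).
\end{equation}

For an integer $k\ge0$, let $x=x_3(s)+k\alpha_{16}$ and
$$\Omega(s,k)=\frac{\Gamma(s+\frac12)^6}{\Gamma(s)^4\Gamma(2s)}\cdot\frac{\Gamma(5s+2k)\,\Gamma(s+k+\frac12)^4}{\Gamma(s+2k)\,\Gamma(2s+k)^4}.$$
Then $(x)_{v_2}=-\Omega(s+1,k)/\Omega(s,k)$ and $(x)_{\alpha_{16}}=\Omega(s,k+1)/\Omega(s,k)$. Put
$$F(s,k)=\Omega(s,k)E_{\alpha_{16}}(x)=\frac{(12s+8k+2)\,\Omega(s,k)}{(s+2k)(s+2k+1)(2s+k)^4},\qquad G(s,k)=-\Omega(s,k)E_{v_2}(x).$$
The reflection $\sigma$ fixes $\alpha_{16}$. Computing $E_{v_2+\alpha_{16}}(x)$ in two ways therefore gives
$$G(s,k+1)-G(s,k)=F(s+1,k)+F(s,k).$$
The function $F(\cdot,k)$ is holomorphic and of polynomial growth on $-\frac1{10}\le\Re s\le\frac9{10}$, and it vanishes at $s=0$. By Cauchy's theorem, $I[G(\cdot,k)]$ does not depend on $k$.

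Example \ref{ex_third} gives $G(s,0)=\frac{\pi^5}{160}G_0(s)$. As $k\to\infty$, the second quotient in $\Omega$ is asymptotic to $16^sk^2$, while \eqref{threestep} gives
$$k^2E_{v_2}(x)\longrightarrow\frac{2}{s^2(s+1)}\left[1-\frac{(2s+1)^2}{s^2}\Bigl(1+\frac{s+1}{2s}\Bigr)\right]=-\frac{10s^2+6s+1}{s^5}.$$
Hence $G(s,k)\to2\pi^3G_\infty(s)$.

To pass to the limit in the integral, let $s=-\frac1{10}+i\tau$ and $k\ge1$. By \eqref{threestep}, $E_{v_2}(x)$ is a polynomial in $s$ and $k$, of degree $7$ in $k$, divided by
$$s^5(s+1)(s+2k)(2s+k)^4(2s+k+1)^4.$$
So $k^2|E_{v_2}(x)|$ is bounded by a polynomial in $|\tau|$. The same is true of the first quotient in $\Omega$. For the second quotient we use Stirling's formula, together with
$$\Re\bigl[(bk+ia\tau)\log(bk+ia\tau)\bigr]=bk\log(bk)-\int_0^{|\tau|}a\arctan\frac{at}{bk}\,dt\qquad(a,b>0).$$
This bounds it by an absolute constant times $(k+|\tau|)^2\exp\int_0^{|\tau|}\eta(t/k)\,dt$, where
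$$\eta(y)=\arctan\tfrac y2+8\arctan2y-5\arctan\tfrac{5y}2-4\arctan y\le3(\arctan2y-\arctan y)<2.$$
Thus $|G(s,k)|$ is at most $e^{2|\tau|}$ times a polynomial in $|\tau|$, uniformly in $k$. Since $2<\pi$, dominated convergence and \eqref{guillera} give $\frac{\pi^5}{160}I[G_0]=8\pi$. That is, $I[G_0]=1280/\pi^4$.\qed

\section{$p$-adic Wilf-Zeilberger forms}

\subsection{Uniqueness of the seed}
From now on $p$ is an odd prime. For $R>1$, let $\cA_R$ be the ring of series $\phi=\sum\phi_{\mathbf n}u^{\mathbf n}\in\Q_p[[u_1,\dots,u_6]]$ with $|\phi_{\mathbf n}|R^{|\mathbf n|}\to0$. Let $\cA=\bigcup_{R>1}\cA_R$. We regard these series as functions on $X$ through \eqref{coord}, and use the same notation for series in fewer variables.

We need some standard properties. The ring $\cA_R$ is complete for the multiplicative norm $\|\phi\|_R=\max|\phi_{\mathbf n}|R^{|\mathbf n|}$, and
$$\|\phi(x+v)-\phi(x)\|_R\le R^{-1}\|\phi\|_R\qquad(v\in Q).$$
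If $\phi\in\cA_R$ vanishes on a hyperplane $x_\lambda=j$ with $j\in\Z$, then it is divisible by $x_\lambda-j$ in $\cA_R$. By Strassmann's theorem, an element of $\cA$ that vanishes on infinitely many parallel hyperplanes of this kind is zero. For the same reason, an element invariant under a lattice of full rank is constant.

\begin{definition}
A \emph{$p$-adic WZ-form} is a family $K=(K_v)_{v\in Q}$ in the fraction field of $\cA$ which satisfies \eqref{cocycle}, and for which $K_\alpha(x)\prod_-(x_\lambda-1)\in\cA$ for every root $\alpha$.
\end{definition}

The family $E$ is an example. So is the \emph{exact} form $(x)_v\phi(x+v)-\phi(x)$ attached to any $\phi\in\cA$.

\begin{lemma}\label{lem_poles}
Let $K$ be a $p$-adic WZ-form. There is an $R>1$ such that, for all $v\in Q$,
$$K_v(x)\prod_{\lambda}\ \prod_{1\le j\le-v_\lambda}(x_\lambda-j)\in\cA_R.$$
\end{lemma}

\begin{proof}
Choose an $R$ that works for the $72$ roots, and write $v$ as a sum of roots. By \eqref{cocycle}, $K_v$ is a sum of terms $(x)_wK_\alpha(x+w)$, where $w$ and $w+\alpha$ are consecutive partial sums. Each term is an element of $\cA_R$ times $\prod_\lambda(x_\lambda)_{\min(w_\lambda,w_\lambda+\alpha_\lambda)}$. So $K_v$ has at most simple poles, along hyperplanes $x_\lambda=j$ with $j\ge1$.

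For a given $\lambda$ we may choose the roots so that $w_\lambda$ moves monotonically from $0$ to $v_\lambda$, because the sublattice $v_\lambda=0$ is generated by roots. With this choice no term has a pole along $x_\lambda=j$ for $j>-v_\lambda$.
\end{proof}

For $m\ge0$ let $H_m$ be the hyperplane $u_1=-m$, with coordinates $u_2,\dots,u_6$. Define
$$T_K=-K_v|_{H_m},\qquad\text{for any }v\in Q\text{ with }v_{a_1}>m.$$
This does not depend on $v$. Indeed, if $v'$ is another choice, then $K_{v'}-K_v=(x)_vK_{v'-v}(x+v)$. The first factor vanishes on $H_m$, and by Lemma \ref{lem_poles} the second has no pole along $H_m$. From \eqref{cocycle} we get
\begin{equation}\label{rec}
(x)_w\,T_K(x+w)-T_K(x)=K_w(x)\quad\text{on }H_m,\qquad\text{whenever }w_{a_1}\le m.
\end{equation}
For $K=E$ and $m=0$, the choice $v=\theta$ gives
\begin{equation}\label{TE}
T_E=\frac1{u_2\cdots u_6}\quad\text{on }H_0.
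\end{equation}

We also fix the root $\alpha=\alpha_{23}$, which preserves each $H_m$, and the operator
$$(L\phi)(x)=\phi(x+\alpha)\prod\nolimits_+x_\lambda-\phi(x)\prod\nolimits_-(x_\lambda-1).$$
Its leading part is multiplication by the sextic form $D=\prod_+w_\lambda-\prod_-w_\lambda$. This form stays non-zero modulo $(p,u_1)$, since by \eqref{coord} the linear form $w_{a_2}$ then divides the first product but not the second. As $\|L\phi-D\phi\|_R\le R^5\|\phi\|_R$, it follows that
\begin{equation}\label{isometry}
\|L\phi\|_R=R^6\|\phi\|_R,
\end{equation}
both for functions on $X$ and for functions on any $H_m$.

\begin{theorem}[Uniqueness of the seed]\label{thm_unique}
Every $p$-adic WZ-form can be written in exactly one way as
$$K_v(x)=\gamma E_v(x)+(x)_v\,\phi(x+v)-\phi(x),\qquad\gamma\in\Q_p,\quad\phi\in\cA.$$
On every $H_m$ we then have $\phi=T_K-\gamma T_E$.
\end{theorem}

\begin{proof}
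\emph{Step 1: the poles of $T_K$.} Apply Lemma \ref{lem_poles} with $v=(m+1)\theta$. It shows that $T_K$ has at most simple poles on $H_m$, along $x_{b_i}=j$ with $1\le i\le6$ and $1\le j\le m+1$. The choice $v=(m+1)\alpha_{12}$ excludes $i=1$. On $H_m$ we have $x_{b_i}+x_{c_{1i}}=m+2$ for $i\ge2$. So, as $m$ varies, the possible poles are the four-dimensional spaces
$$\Pi^i_{j,j'}=\{x_{b_i}=j,\ x_{c_{1i}}=j'\},\qquad2\le i\le6,\quad j,j'\ge1.$$

\emph{Step 2: removing the poles.} Let $\Pi,\Pi'$ be two such spaces with the same $i$. By \eqref{coord} there is a $w\in Q$ with $\Pi+w=\Pi'$. The only coordinates $x_\lambda$ that are constant on $\Pi$ are those of the triple $\{a_1,b_i,c_{1i}\}$. Each of them is either positive on both $\Pi$ and $\Pi'$, or non-positive on both. Hence $K_w$ is regular at the generic point of $\Pi$, by Lemma \ref{lem_poles}, and $(x)_w$ is regular and non-zero there. Taking residues with respect to $u_i$ in \eqref{rec} gives
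\begin{equation}\label{residue}
(\res_\Pi T_K)(x)=(x)_w\,(\res_{\Pi'}T_K)(x+w).
\end{equation}

On $H_0$ we have $T_K=h/(u_2\cdots u_6)$ with $h\in\cA_R$. Take $\Pi=\Pi'=\Pi^i_{1,1}=\{u_1=u_i=0\}$, and divide \eqref{residue} by the same relation for $E$. By \eqref{TE}, the restriction $h|_\Pi$ is invariant under a lattice of rank $4$. So it is constant, equal to $\gamma:=h(0)$ for each of the five values of $i$.

Replace $K$ by $K-\gamma E$. The residues of $T_K$ along the $\Pi^i_{1,1}$ now vanish, and by \eqref{residue} so do all the others. Thus $T_K\in\cA_R$ on every $H_m$.

\emph{Step 3: interpolation in $m$.} Put $J_0=K_\alpha\prod_-(x_\lambda-1)\in\cA_R$. By \eqref{rec}, $J_0=LT_K$ on every $H_m$. Suppose that we have $J_n\in\cA_R$ whose restriction to $H_m$ lies in $L\cA_R$ for all $m\ge n$. Let $\phi_n(u_2,\dots,u_6)$ solve $L\phi_n=J_n$ on $H_n$. Regard it as a function on $X$, and put
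$$J_{n+1}=\frac{J_n-L\phi_n}{u_1+n}\in\cA_R.$$
The restriction of $J_{n+1}$ to $H_m$ lies in $L\cA_R$ for all $m\ge n+1$, so the construction continues. By \eqref{isometry},
$$\|\phi_n\|_R\le R^{-6}\|J_n\|_R,\qquad\|J_{n+1}\|_R\le R^{-1}\|J_n\|_R.$$
Hence $\phi=\sum_{n\ge0}(u_1)_n\phi_n$ converges in $\cA_{R'}$ for $1<R'<R$, and $(u_1)_nJ_n\to0$ there. Since $L$ commutes with multiplication by $u_1$, we get $L\phi=J_0$.

By \eqref{isometry}, $L$ is injective on $H_m$, so $\phi=T_K$ on every $H_m$. Now \eqref{rec} says that $K_w=(x)_w\phi(x+w)-\phi(x)$ on infinitely many $H_m$. This therefore holds identically.

\emph{Step 4: uniqueness.} Restricting any decomposition to $H_m$, with $v_{a_1}>m$, gives $\phi=T_K-\gamma T_E$. Since $T_E$ has poles, this determines $\gamma$, and then $\phi$.
\end{proof}

\subsection{The $p$-adic gamma factor}
Let $\Gamma_p$ be Morita's gamma function. For $x=\xo+w$ put
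$$x^*=\xo+pw,\qquad g(x)=\prod_{\lambda\in\Lambda}\frac{\Gamma_p(x^*_\lambda)}{\Gamma_p(\xo_\lambda)}.$$
Let $a\in\{0,\frac12,1\}$, $y\in\Z_p$ and $y^*=a+p(y-a)$. The only multiple of $p$ among $y^*,\dots,y^*+p-1$ is $py$. So the functional equation of $\Gamma_p$ gives
\begin{equation}\label{morita}
(y^*)_{pn}=(-p)^n\,(y)_n\,\frac{\Gamma_p(y^*+pn)}{\Gamma_p(y^*)}\qquad(n\in\Z).
\end{equation}
Since $\sum v_\lambda=0$ for $v\in Q$, it follows that
\begin{equation}\label{gshift}
(x^*)_{pv}=(x)_v\,\frac{g(x+v)}{g(x)}.
\end{equation}

\begin{lemma}\label{lem_g}
\textup{(a)} The function $g$ belongs to $\cA$.

\textup{(b)} The coefficient of $u_2\cdots u_6$ in $\log g$ is $-372\,p^5\zeta_p(5)$.

\textup{(c)} If $p\ge7$, the homogeneous part of degree $d$ of $g$ is divisible by $p^{\min(d,6)}$.
\end{lemma}

\begin{proof}
We use the expansion of $\log_p\Gamma_p$ by Volkenborn integrals \cite[Chapter 7, \S1]{Ro}. For $a\in\Z_p$ and $t\in p\Z_p$,
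$$\log_p\frac{\Gamma_p(a+t)}{\Gamma_p(a)}=\sum_{d\ge1}\ell_d(a)t^d,\qquad\ell_1(a)\in\Z_p,\qquad\ell_d(a)=\frac{(-1)^dV_{1-d}(a)}{d(d-1)}\quad(d\ge2).$$
Here $V_n(a)$ is the Volkenborn integral of $(a+y)^n$ over those $y\in\Z_p$ for which $a+y$ is a unit. In terms of Bernoulli numbers,
$$V_n(a)=\sum_{\substack{0\le j<p\\ p\,\nmid\,a+j}}\ \sum_{l\ge0}\binom nlB_l\,p^{l-1}(a+j)^{n-l}.$$
The terms with $l\ge1$ are integral. Hence $V_n(a)\in\Z_p$ if $p-1\nmid n$, and $V_n(a)\in-\frac1p+\Z_p$ otherwise. The part of degree $d$ of $\log g$ is
\begin{equation}\label{logg}
p^d\sum_\lambda\ell_d(\xo_\lambda)\,w_\lambda^d.
\end{equation}
Its valuation is at least $1$ for $d=1$, and at least $d-1-\ord_p(d(d-1))$ for $d\ge2$.

(a) These bounds are at least $\max(1,d/3)$. So $\|\log g\|_R<p^{-1/(p-1)}$ for $R$ close to $1$, and the exponential series converges in $\cA_R$. Its sum is $g$, because the values of $g$ are congruent to $1$ modulo $p$.

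(b) For $n\ge1$ we have $V_n(0)=(1-p^{n-1})B_n$ and $V_n(\frac12)=(2^{1-n}-1)V_n(0)$. Let $n\to-4$ in $\Z_p$, keeping $n\equiv-4\pmod{p-1}$. This gives $V_{-4}(0)=4\zeta_p(5)$ and $\ell_5(\frac12)=-\frac{31}5\zeta_p(5)$. The monomial $u_2\cdots u_6$ occurs in \eqref{logg} only for $d=5$ and the sixteen $\lambda$ with $\xo_\lambda=\frac12$. By \eqref{coord} its coefficient in each such $w_\lambda^5$ is $5!/2^5$. The total is $60p^5\ell_5(\frac12)$.

(c) We first check that \eqref{logg} is divisible by $p^{\min(d,6)}$. If $d\le6$, or if $d=7<p$, then $\ell_d(a)\in\Z_p$. If $d\ge8$, then $d-1-\ord_p(d(d-1))\ge6$. In the remaining case $d=p=7$ we have $42\,\ell_7(a)\in\frac17+\Z_7$, while $\sum w_\lambda^7\equiv(\sum w_\lambda)^7=0\pmod7$. So the valuation is again at least $6$.

The series with this divisibility property form a ring. Hence $(\log g)^k/k!$ has the property for $k\le6$. For $k\ge7$ it is divisible by $p^k/k!$, and so by $p^6$.
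\end{proof}

\subsection{Multiplying the steps by $p$}
\begin{theorem}\label{thm_frob}
For every odd prime $p$ there is a unique $f\in\cA$ such that, for all $v\in Q$,
\begin{equation}\label{frob}
g(x)\,E_{pv}(x^*)=p^{-5}E_v(x)+f(x)-(x)_v\,f(x+v).
\end{equation}
It satisfies
$$f=\frac{1-g}{p^5\,u_2\cdots u_6}\quad\text{on }H_0,\qquad f(\xo)=372\,\zeta_p(5).$$
If $p\ge7$, then $f\in\Z_p+p\,\Z_p[[u_1,\dots,u_6]]$.
\end{theorem}

\begin{proof}
Put $K_v(x)=p^5g(x)E_{pv}(x^*)$. By \eqref{gshift} this family satisfies \eqref{cocycle}. For any root $\alpha$,
$$E_{p\alpha}(y)=\sum_{k=0}^{p-1}(\langle\alpha,y\rangle+2k+1)\frac{\prod_+(y_\lambda)_k}{\prod_-(y_\lambda-k-1)_{k+1}}$$
is an integer polynomial in the $y_\lambda$ divided by $\prod_-(y_\lambda-p)_p$. At $y=x^*$, each of the six factors $(y_\lambda-p)_p$ equals $p(x_\lambda-1)$ times a unit of $\Z_p[[pu_1,\dots,pu_6]]$. Therefore
\begin{equation}\label{Psi}
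K_\alpha(x)\prod\nolimits_-(x_\lambda-1)=p^{-1}g\,\Psi_\alpha,\qquad\Psi_\alpha\in\Z_p[[pu_1,\dots,pu_6]].
\end{equation}
By Lemma \ref{lem_g}(a), $K$ is a $p$-adic WZ-form. Let $\gamma$ and $\phi$ be given by Theorem \ref{thm_unique}.

The map $x\mapsto x^*$ preserves $H_0$. So on $H_0$ we have $T_K(x)=p^5g(x)T_E(x^*)$, and \eqref{TE} gives
$$\phi=\frac{g-\gamma}{u_2\cdots u_6}\quad\text{on }H_0.$$
As $\phi$ has no poles, $\gamma=g(\xo)=1$. This proves \eqref{frob} with $f=-p^{-5}\phi$, together with the uniqueness of $f$ and the formula on $H_0$. It also shows that $g-1$ is divisible by $u_2\cdots u_6$ on $H_0$. This monomial therefore has the same coefficient in $g$ and in $\log g$, and Lemma \ref{lem_g}(b) gives the value of $f(\xo)$.

Now let $p\ge7$ and $\alpha=\alpha_{23}$. By \eqref{Psi},
$$L\phi=p^{-1}g\,\Psi_\alpha-\langle\alpha,x\rangle-1.$$
The left side vanishes at any point of $X(\Z_p)$ with $x_{b_2}=0$ and $x_{b_3}=1$. Hence the constant term of $\Psi_\alpha$ is divisible by $p$. So the part of degree $d$ of $p^{-1}\Psi_\alpha$ is divisible by $p^{\max(d-1,0)}$. By Lemma \ref{lem_g}(c), the coefficients of $L\phi$ are divisible by $p^5$ in degree $6$, and by $p^6$ in all higher degrees.

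If $\phi\ne0$, write $\phi=p^\nu\psi$, where $\psi$ has integral coefficients and reduces modulo $p$ to a non-zero polynomial, of degree $k$ say. Since $D\not\equiv0\pmod p$, the reduction of $L\psi$ has degree exactly $k+6$. So $L\phi$ has a coefficient of valuation $\nu$ in degree $k+6$. It follows that $\nu\ge5$, and that $k=0$ if $\nu=5$. This is the last assertion.
\end{proof}

\section{Examples of supercongruences}
In both examples we choose $x$ and $v$ with $(x)_v=0$, so that the last term of \eqref{frob} disappears.

\begin{example}[Proof of Theorem \ref{thm_padic}]
Fix $i$ and drop it from the notation. Note that $x(s)^*=x(ps)$, and that the line $x(s)$ lies in no hyperplane $x_\lambda=j$ with $j\in\Z$.

We first claim that
\begin{equation}\label{gA}
g(x(N))=\frac{A(pN)}{A(N)}\qquad(N\ge1).
\end{equation}
If $Nv\in Q$, insert the second formula of \eqref{line} in \eqref{gshift} and let $s\to0$. This leaves the case $i=3$ with $N$ odd. Here
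$$A(N)=(-1)^N\frac{(1)_{5N}(\frac12)_N^{10}}{(1)_N^5(1)_{2N}^5}.$$
When \eqref{morita} is applied to $A(pN)/A(N)$, the powers of $-p$ cancel and a quotient of values of $\Gamma_p$ remains. So both sides of \eqref{gA} are $p$-adically continuous in $N$. The even $N$ are dense in $\Z_p$, and the claim follows.

The vector $2Nv$ lies in $Q$ in all three cases. By \eqref{cocycle} we have $E_{-w}(x+w)=-E_w(x)/(x)_w$. So \eqref{line} gives
$$E_{-2Nv}(x(s))=\frac1{Cs^9}\sum_{n=1}^{2N}\frac{A(s-n)}{A(s)}P(s-n),\qquad(x(s))_{-2Nv}=\frac{(s-2N)^9A(s-2N)}{s^9A(s)}.$$
The function $A(s-n)/A(s)$ is regular at $s=N$, and vanishes there if $n>N$. At $s=N$ the two expressions therefore take the values $S(N)/(CN^9A(N))$ and $0$. The same holds with $pN$ in place of $N$.

Restrict \eqref{frob}, for the vector $-2Nv$, to the line $x(s)$ and put $s=N$. We obtain
$$\frac{g(x(N))\,S(pN)}{C(pN)^9A(pN)}=\frac{S(N)}{p^5\,CN^9A(N)}+f(x(N)).$$
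By \eqref{gA} this is \eqref{exact}, with $\varphi(T)=f(\xo+Tv)$. The coordinates of $v$ lie in $\Z_p$, so the stated properties of $\varphi$ follow from Theorem \ref{thm_frob}.\qed
\end{example}

\begin{example}
Every direction in an open cone around $v_1$ behaves in the same way. Let $w\in Q$ have coordinates $u=(M,-m_2,\dots,-m_6)$ with $0<m_j<M$. Put $\kappa=\frac12(\sum m_j-M)$ and $m=\min m_j$. With all indices running from $2$ to $6$, define
\begin{align*}
W(w)&=(-1)^M\,\frac{(M-1)!\,(\frac12)_{M-\kappa}\prod_j(\frac12)_{\kappa-m_j}\prod_{i<j}(\frac12)_{m_i+m_j-\kappa}}{\prod_j(m_j-1)!\,(M-m_j-1)!},\\
U(w)&=W(w)\sum_{k=1}^{m}\Bigl(2k-\kappa-\frac12\Bigr)\frac{(\frac12+M-\kappa)_{k-1}\prod_j(1-m_j)_{k-1}}{(1-M)_k\prod_j(\frac12+m_j-\kappa)_k}.
\end{align*}
We claim that for all primes $p\ge7$ and all $N\ge1$,
\begin{equation}\label{family}
U(pNw)\equiv p^4U(Nw)+372\,\zeta_p(5)\,p^9\,W(Nw)\pmod{p^{10}N\,W(Nw)\,\Z_p}.
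\end{equation}

Let $x=\xo+w$. The sum over $k$ is $E_{-m\theta}(x)$, and $(x)_{-m\theta}=0$. Moreover,
$$\lim_{s\to0}s^9\,(\xo+sw)_w=\frac{M\,W(w)}{\prod_jm_j(M-m_j)},$$
so \eqref{gshift} gives $W(pw)=p^9g(x)W(w)$. Multiplying \eqref{frob}, for $v=-m\theta$, by $p^9W(w)$ yields
$$U(pw)=p^4U(w)+p^9\,W(w)\,f(\xo+w).$$
Now replace $w$ by $Nw$. By Theorem \ref{thm_frob}, $f(\xo+Nw)\equiv372\,\zeta_p(5)\pmod{pN\Z_p}$, and \eqref{family} follows.
\end{example}

\begin{remark}
The exponent $9$ in \eqref{exact} is the true one whenever $\zeta_p(5)\ne0$, since
$$\lim_{r\to\infty}\frac{S_i(p^r)-p^4S_i(p^{r-1})}{p^{9r}A_i(p^{r-1})}=372\,C_i\,\zeta_p(5)\qquad\text{in }\Q_p.$$
The integrality statement in Theorem \ref{thm_padic} does not extend to $p=5$, because $372\,\zeta_5(5)=93\,V_{-4}(0)$ has valuation $-1$. We have not treated $p=2$, and we have no closed form for the higher coefficients of $\varphi_i$.
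\end{remark}

\end{document}
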